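\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The heat equation with a gradient term]
{Optimal Fujita-type results for the heat equation with a gradient term: sign-changing data and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K58; 35B44; 35B33}
\keywords{Heat equation; gradient nonlinearity; Fujita exponent; sign-changing solutions; lifespan}

\begin{document}

\begin{abstract}
We study the equation $u_t-\Delta u=|u|^p+b|\nabla u|^q$ in $(0,\infty)\times\R^n$. For $b>0$, Jleli, Samet and Souplet proved that all positive solutions blow up if and only if $p\le 1+\frac2n$ or $q\le 1+\frac1{n+1}$, and asked about sign-changing solutions with nonnegative mean. We show that these blow up in the same range, with no integrability assumption on the initial data. The sign condition is optimal: for $q>1$, small and sufficiently decaying data with negative mean give global solutions. We also find the order of the lifespan for small compactly supported data in the whole blow-up range. Finally, for $b<0$, we prove that all positive solutions blow up when $p\le 1+\frac2n$ and $\frac{2p}{p+1}<q<p$, another range that had been left open.
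\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{P}
\left\{\begin{array}{llll}
u_t-\Delta u&=&|u|^p+b|\nabla u|^q&\mbox{in }(0,\infty)\times\R^n,\\[1mm]
u(0,x)&=&u_0(x)&\mbox{in }\R^n,
\end{array}\right.
\end{equation}
and with its damped counterpart
\begin{equation}\label{PD}
\left\{\begin{array}{llll}
u_t-\Delta u&=&u^p-\mu|\nabla u|^q&\mbox{in }(0,\infty)\times\R^n,\\[1mm]
u(0,x)&=&u_0(x)\ge0&\mbox{in }\R^n.
\end{array}\right.
\end{equation}
Throughout, $n\ge1$, $p>1$, $q\ge1$ and $b,\mu>0$. The initial data lie in $BC^1(\R^n)$, the space of bounded $C^1$ functions with bounded gradient.

We use the following standard facts (see \cite[Sections 35 and 52]{QS}). Each problem has a unique maximal classical solution, whose existence time is denoted by $T=T(u_0)\in(0,\infty]$. The functions $u$ and $\nabla u$ are bounded and continuous on $[0,\tau]\times\R^n$ for every $\tau<T$. The variation-of-constants formula and the comparison principle hold in this class, and nontrivial solutions of \eqref{PD} are positive for $t>0$. If $T<\infty$, then $u$ is unbounded from above \cite[Proposition 2.1]{JSS}. Hence a solution exists as long as it stays below a bounded supersolution. We set
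$$
p_F=1+\frac2n,\qquad q_F=1+\frac1{n+1}.
$$

Let us first recall the case $b=0$.
\begin{itemize}
\item All positive solutions blow up in finite time if and only if $p\le p_F$ \cite{Fuj,Hay,W}.
\item For $p\le p_F$, blow-up persists for nontrivial data with nonnegative mean, whereas a negative mean is compatible with both global existence and blow-up \cite{MP01,Pin}.
\item The lifespan of small positive solutions and the critical decay rate of the data were found by Lee and Ni \cite{LN}. The lifespan for data with zero mean was recently obtained by Torebek \cite{T2}.
\end{itemize}

If the source $|u|^p$ is removed instead, one gets the viscous Hamilton--Jacobi equation
\begin{equation}\label{HJ}
w_t-\Delta w=b|\nabla w|^q.
\end{equation}
Its solutions with data in $BC^1(\R^n)$ are global and satisfy $\|\nabla w(t)\|_\infty\le\|\nabla w(0)\|_\infty$ (see \cite{AB,GGK}). The exponent $q_F$ governs the large time behavior of its positive solutions \cite{LS,BKL,Gil}.

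Problem \eqref{P} was studied by Jleli, Samet and Souplet \cite{JSS}, who established the following.
\begin{itemize}
\item All positive solutions blow up in finite time if and only if
\begin{equation}\label{F}
p\le p_F\quad\mbox{or}\quad q\le q_F.
\end{equation}
\item Let $q>1$. Nontrivial data $u_0\in L^1(\R^n)$ with $\int u_0\ge0$ lead to blow-up if $p\le p_F$ or $q\le 1+\frac1{np-1}$.
\end{itemize}
For $p>p_F$ the second statement leaves out the interval $1+\frac1{np-1}<q\le q_F$, which fills the whole of $(1,q_F]$ as $p\to\infty$. What happens there is posed as an open question in \cite[Remark 2.3(i)]{JSS}. The proof for positive solutions relies on the asymptotics of positive solutions of \eqref{HJ} from \cite{Gil}, so it does not apply. Later work treats the $p$-Laplacian \cite{LZ} and the critical cases of the forced equation \cite{T1}. In \cite{T1}, the critical decay rate of the data for \eqref{P} is also mentioned as open.

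Problem \eqref{PD} goes back to Chipot and Weissler \cite{CW}. For $q>1$ the known picture is as follows (see \cite{S} and \cite[Section 1]{JSS}).
\begin{itemize}
\item Positive global solutions exist if $p>p_F$, if $q<\frac{2p}{p+1}$, if $q=\frac{2p}{p+1}$ and $\mu$ is large, or if $q\ge p$. For a recent and much stronger result in the last case, see \cite{ST}.
\item There are none if $p<p_F$, $q=\frac{2p}{p+1}$ and $\mu$ is small \cite{MP02}.
\end{itemize}
The range $p\le p_F$, $\frac{2p}{p+1}<q<p$ is recorded as unresolved in \cite[Section 1]{JSS}.\footnote{The arXiv version prints $p>p_F$ there. Global solutions are known to exist in that case, so $p\le p_F$ must be meant.}

We settle both ranges. Section \ref{sec2} is devoted to problem \eqref{P}. We show that, under \eqref{F}, the initial mean of a global solution is minus the total integral of the nonlinearity, which answers the question of \cite{JSS}. We then prove that the condition on the mean is optimal, identify the critical decay rate, and estimate the lifespan from both sides. Section \ref{sec3} contains the Fujita-type theorem for problem \eqref{PD}.

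\section{The study of problem \eqref{P}}\label{sec2}

We write $G_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$, $\jb{x}=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$. Integrals without a domain are over $\R^n$, and $c,C$ are positive constants that may change from line to line. For $q>1$ we put
$$
q'=\frac q{q-1},\qquad \gamma=\frac{2-q}{2(q-1)}=\frac{q'}2-1,\qquad \sigma=\max\Bigl\{\frac1{p-1},\gamma\Bigr\}.
$$
Then \eqref{F} is equivalent to $\sigma\ge\frac n2$, and $\gamma<\frac1{p-1}$ is equivalent to $q>\frac{2p}{p+1}$.

We begin with arbitrary initial data.

\begin{thm}\label{T1}
Let $n\ge1$, $p>1$, $q\ge1$, $b>0$, and assume \eqref{F}. For $u_0\in BC^1(\R^n)$, set
$$
\mathcal M(s)=\int u_0(x)e^{-|x|^2/4s}\,dx.
$$
\begin{itemize}
\item[(i)] If the solution of \eqref{P} is global, then $\mathcal M$ has a limit in $[-\infty,0]$, and
\begin{equation}\label{ident}
\lim_{s\to\infty}\mathcal M(s)=-\int_0^\infty\!\!\int\bigl(|u|^p+b|\nabla u|^q\bigr)\,dx\,dt.
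\end{equation}
\item[(ii)] If $u_0\not\equiv0$ and $\limsup_{s\to\infty}\mathcal M(s)\ge0$, then $T<\infty$. In particular, $T<\infty$ for every nontrivial $u_0\in BC^1(\R^n)\cap L^1(\R^n)$ with $\int u_0\ge0$.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{T1} contains Theorems 1(i) and 2 of \cite{JSS}, and the range \eqref{F} cannot be enlarged, by \cite[Theorem 1(ii)]{JSS}. Since $\mathcal M(s)$ is an average over $R$ of $\int_{B_R}u_0$, assertion (ii) applies whenever $\liminf_{R\to\infty}\int_{B_R}u_0\ge0$. For instance, every nontrivial odd function in $BC^1(\R^n)$ leads to blow-up.
\end{rem}

Our tool is the Gaussian average of the solution, viewed as a function of both time and width. For $0\le t<T$ and $s>0$, let
$$
F=|u|^p+b|\nabla u|^q,\qquad \Phi(t,s)=\int G_s\,u(t)\,dx,\qquad E(t,s)=\int G_s\,F(t)\,dx,
$$
and set $D(t)=\Phi(t,t)$. The variation-of-constants formula gives
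\begin{equation}\label{duh}
\Phi(t,s)=\Phi(0,t+s)+\int_0^tE(\tau,t+s-\tau)\,d\tau.
\end{equation}
Thus $\Phi$ is of class $C^1$ and
\begin{equation}\label{pde}
\Phi_t=\Phi_s+E,\qquad \Phi_s=-\int\nabla G_s\cdot\nabla u(t)\,dx.
\end{equation}
If $q>1$, then H\"older's inequality and $|\nabla G_s|=\frac{|x|}{2s}G_s$ yield
\begin{equation}\label{hol}
|\Phi_s|\le Cs^{-1/2}\Bigl(b\int G_s|\nabla u(t)|^q\,dx\Bigr)^{1/q}.
\end{equation}

The next estimate enters the proofs of Theorems \ref{T1}--\ref{T3}. Its first case, obtained by shrinking the Gaussian as $t$ increases, is classical \cite{Fuj,W}. The gradient term allows us to let the Gaussian spread instead.

\begin{prop}\label{PR1}
Let $u$ be any solution of \eqref{P}.
\begin{itemize}
\item[(i)] If $q>1$, there is $C=C(n,p,q,b)$ such that
\begin{equation}\label{univ}
e^{s\Delta}u(t)\le C\bigl(s^{-\sigma}+(T-t)^{-\frac1{p-1}}\bigr)\quad\mbox{in }\R^n,\qquad 0\le t<T,\ s>0.
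\end{equation}
The last term is understood to be zero if $T=\infty$.
\item[(ii)] If $q=1$ and $T=\infty$, then $\limsup_{s\to\infty}s^{n/2}\Phi(t,s)\le0$ for every $t\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By translation invariance, it is enough to estimate $\Phi(t,s)$. Recall that a $C^1$ function with $y'\ge y_+^p$ on $[0,\tau_0)$ satisfies $y(0)\le((p-1)\tau_0)^{-1/(p-1)}$. By \eqref{pde} and Jensen's inequality, this applies to $y(\tau)=\Phi(t+\tau,s-\tau)$. Hence, for any $q\ge1$,
\begin{equation}\label{weis}
\Phi(t,s)\le C\min(s,T-t)^{-\frac1{p-1}}.
\end{equation}
This proves \eqref{univ} when $\sigma=\frac1{p-1}$.

Now let $\sigma=\gamma$, so that $\gamma>0$. By \eqref{hol} and Young's inequality, there is $K>0$ such that
$$
2|\Phi_s|\le b\int G_s|\nabla u|^q\,dx+\gamma Ks^{-\gamma-1}.
$$
Therefore
\begin{equation}\label{key}
(\partial_t+\partial_s)\bigl(\Phi-Ks^{-\gamma}\bigr)=2\Phi_s+E+\gamma Ks^{-\gamma-1}\ge\int G_s|u|^p\,dx\ge|\Phi|^p.
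\end{equation}
So $y(\tau)=\Phi(t+\tau,s+\tau)-K(s+\tau)^{-\gamma}$ satisfies $y'\ge y_+^p$ on $[0,T-t)$, and \eqref{univ} follows.

(ii) Fix $t\ge0$, $\tilde q\in(1,q_F)$ and $N>\|\nabla u(t)\|_\infty$. Let $w$ solve
$$
w_\tau-\Delta w=bN^{1-\tilde q}|\nabla w|^{\tilde q},\qquad w(0)=u(t).
$$
Since $|\nabla w|\le N$, the function $w$ is a subsolution of \eqref{P}, so $w(\tau)\le u(t+\tau)$. Put $\tilde\gamma=\frac{2-\tilde q}{2(\tilde q-1)}>\frac n2$. The computation \eqref{key}, applied to $w$ without the source term, shows that $\int G_{s+\tau}w(\tau)\,dx-\tilde K(s+\tau)^{-\tilde\gamma}$ is nondecreasing in $\tau$ for some $\tilde K>0$. With \eqref{weis}, this gives
$$
\Phi(t,s)-\tilde Ks^{-\tilde\gamma}\le\Phi(t+\tau,s+\tau)\le C(s+\tau)^{-\frac1{p-1}}.
$$
Letting $\tau\to\infty$, we get $\Phi(t,s)\le\tilde Ks^{-\tilde\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assertion (ii) follows from (i), since the right-hand side of \eqref{ident} is negative unless $u\equiv0$. Assume that $T=\infty$, and let $\Lambda=\int_0^\infty\!\int F\in[0,\infty]$. For $0<t<s$, formula \eqref{duh} reads
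\begin{equation}\label{MI}
\mathcal M(s)+I(t,s)=(4\pi s)^{n/2}\Phi(t,s-t),
\end{equation}
where
$$
I(t,s)=\int_0^t\!\!\int\Bigl(\frac s{s-\tau}\Bigr)^{n/2}e^{-\frac{|x|^2}{4(s-\tau)}}F(\tau,x)\,dx\,d\tau.
$$
Fix $t$ and let $s\to\infty$. By \eqref{F} and Proposition \ref{PR1}, the upper limit of the right-hand side of \eqref{MI} is at most a constant $C_0$ independent of $t$. Fatou's lemma gives
$$
\limsup_{s\to\infty}\mathcal M(s)\le C_0-\int_0^t\!\!\int F\qquad\mbox{for all }t>0.
$$
This proves \eqref{ident} when $\Lambda=\infty$.

Suppose that $\Lambda<\infty$, so that $\omega(t):=\int_t^\infty\!\int F\to0$ as $t\to\infty$. For any choice of $t(s)\in[s/4,s/2]$, dominated convergence gives $I(t(s),s)\to\Lambda$. By \eqref{MI}, it remains to choose $t(s)$ so that
\begin{equation}\label{goal}
\Phi\bigl(t(s),s-t(s)\bigr)=o(s^{-n/2}).
\end{equation}

If $p\le p_F$, we pick $t(s)$ with $\|u(t(s))\|_p^p\le\frac4s\omega(s/4)$. By H\"older's inequality, the left-hand side of \eqref{goal} is $o(s^{-(n+2)/2p})$, and $\frac{n+2}{2p}\ge\frac n2$.

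If $q\le q_F$, we take $t(s)=s/2$, and we must show that $D(t)=o(t^{-n/2})$. By \eqref{pde},
$$
|D'(\tau)|\le C\tau^{-\frac12-\frac n{2q}}\|\nabla u(\tau)\|_q+C\tau^{-\frac n2}\|F(\tau)\|_1 .
$$
Since $\frac{n+2}{2q}\ge\frac{n+1}2$, H\"older's inequality in time gives, for $t\ge1$,
$$
\int_t^{2t}|D'|\,d\tau\le Ct^{\frac12-\frac{n+2}{2q}}\omega(t)^{1/q}+Ct^{-\frac n2}\omega(t)\le Ct^{-\frac n2}\bigl(\omega(t)^{1/q}+\omega(t)\bigr).
$$
Summing over dyadic intervals, we obtain $\int_t^\infty|D'|=o(t^{-n/2})$. In particular $D$ has a limit at infinity. This limit is zero, because
$$
\int_1^\infty|D(t)|^p\,dt\le\int_1^\infty E(t,t)\,dt\le C\Lambda<\infty .
$$
Hence $D(t)=o(t^{-n/2})$, and the proof is complete.
\end{proof}

We turn to small data. The next theorem shows that the sign condition in Theorem \ref{T1} is optimal, and that $2\sigma$ is the critical decay rate in the sense of \cite{LN}.

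\begin{thm}\label{T2}
Let $n\ge1$, $p,q>1$, $b>0$ and $\phi\in BC^1(\R^n)$.
\begin{itemize}
\item[(i)] Assume \eqref{F}. Suppose that $\phi\le C\jb{x}^{-a}$ for some $a>n$ with $a\ge2\sigma$, and that $-\infty\le\int\phi<0$. Then $T(\eps\phi)=\infty$ for all small $\eps>0$.
\item[(ii)] Assume that \eqref{F} fails and that $\phi\le C\jb{x}^{-2\sigma}$. Then $T(\eps\phi)=\infty$ for all small $\eps>0$.
\item[(iii)] Suppose that $\phi(x)\ge c|x|^{-a}$ for large $|x|$, with $0\le a<2\sigma$. Then $T(\eps\phi)<\infty$ for all $\eps>0$.
\end{itemize}
\end{thm}

\begin{rem}\label{R2}
(i) Let $q>1$ and $0\not\equiv\phi\in C^1_c(\R^n)$. By Theorems \ref{T1} and \ref{T2},
$$
T(\eps\phi)<\infty\ \mbox{ for all }\eps>0\quad\Longleftrightarrow\quad\eqref{F}\mbox{ holds and }\int\phi\ge0 .
$$

(ii) Theorem \ref{T2}(i) is false for $q=1$. Indeed, let $\rho$ be the probability density proportional to $e^{-b|x|}$. Since $|\nabla\rho|=b\rho$, the function $v=u*\rho$ satisfies $v_t\ge|v|^p$. If $\phi*\rho$ is positive somewhere, this gives $T(\eps\phi)\le C\eps^{1-p}$ for all $\eps>0$, while $T(\eps\phi)\ge c\eps^{1-p}$ by comparison with $y'=y^p$. This applies to some $\phi\in C_c^1(\R^n)$ with negative mean, such as two distant bumps of opposite signs. As the Fourier transform of $\rho$ does not vanish, it also applies to every nontrivial integrable $\phi$ with $\int\phi\ge0$.
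\end{rem}

\begin{proof}[Proof of Theorem \ref{T2}]
We first construct a supersolution. Let $a\ge2\sigma$ with $a\ne n$, and set
$$
g(\xi)=e^{-|\xi|^2/4},\qquad P(\xi)=\jb\xi^{-a}+\jb\xi^{-a-1},\qquad \mathcal L=-\Delta-\tfrac12\xi\cdot\nabla-\tfrac a2 .
$$
Then $\mathcal Lg=\frac{n-a}2g$ and $\mathcal LP=\frac12\jb\xi^{-a-1}+O(\jb\xi^{-a-2})$. Hence, for a small fixed $\eta>0$, the function $V=\operatorname{sign}(n-a)\,g+\eta P$ satisfies $\mathcal LV\ge c\jb\xi^{-a-1}$ in $\R^n$. The condition $a\ge2\sigma$ means that
$$
ap\ge a+2\quad\mbox{and}\quad(a+1)q\ge a+2 .
$$
In particular $|V|^p+|\nabla V|^q\le C\jb\xi^{-a-1}$. For $t\ge1$ and $\xi=x/\sqrt t$, the function $\bar u=\delta t^{-a/2}V(\xi)$ therefore satisfies
$$
\bar u_t-\Delta\bar u-|\bar u|^p-b|\nabla\bar u|^q\ge t^{-\frac a2-1}\jb\xi^{-a-1}\bigl(c\delta-C\delta^p-C\delta^q\bigr).
$$
So $\bar u$ is a bounded supersolution for $t\ge1$ whenever $\delta>0$ is small.

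(i) Here $V=-g+\eta P$, and we must show that $u$ falls below $\bar u$ at some time. Write $\phi\le C_0\jb x^{-a}$, and let $\chi$ be a smooth cut-off function with values in $[0,1]$, equal to $1$ on a large ball. Then $\psi=\chi\phi+(1-\chi)C_0\jb x^{-a}$ satisfies
$$
\psi\ge\phi,\qquad|\psi|+|\nabla\psi|\le C\jb x^{-a},\qquad M:=-(4\pi)^{-n/2}\int\psi>0 .
$$
We claim that
\begin{equation}\label{asym}
\sup_{\xi\in\R^n}\ \jb\xi^a\,\bigl|t^{n/2}(e^{t\Delta}\psi)(\sqrt t\,\xi)+Mg(\xi)\bigr|\to0\qquad\mbox{as }t\to\infty .
\end{equation}
The expression inside the absolute value equals $\int\bigl[G_1(\xi-y/\sqrt t)-G_1(\xi)\bigr]\psi(y)\,dy$. For $|y|\le\frac12\sqrt t\jb\xi$, the bracket is bounded by $C\jb\xi^{-a}\min(1,|y|/\sqrt t)$. For the other $y$, we have $|\psi(y)|\le Ct^{-a/2}\jb\xi^{-a}$. The supremum in \eqref{asym} is thus at most
$$
C\int\min\bigl(1,|y|/\sqrt t\bigr)|\psi(y)|\,dy+Ct^{(n-a)/2},
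$$
which tends to $0$.

Fix $t_0\ge1$ such that this supremum is at most $M\eta/2$. On $[0,t_0]$ we have $|e^{t\Delta}\psi|+|\nabla e^{t\Delta}\psi|\le C\jb x^{-a}$. Choose $1<\nu<\min(p,q)$, and $\lambda$ so large that $(\partial_t-\Delta)(e^{\lambda t}\jb x^{-a})\ge\jb x^{-a}$. For small $\eps$, the function
$$
\eps e^{t\Delta}\psi+\eps^\nu e^{\lambda t}\jb x^{-a}
$$
is a supersolution on $[0,t_0]$, because its nonlinear terms are $O(\eps^{\min(p,q)})\jb x^{-a}$. Hence $T>t_0$ and, for small $\eps$ and $\xi=x/\sqrt{t_0}$,
$$
u(t_0,x)\le\eps Mt_0^{-n/2}\bigl(-g(\xi)+\eta\jb\xi^{-a}\bigr)\le\bar u(t_0,x),\qquad\mbox{with }\delta=\eps Mt_0^{(a-n)/2}.
$$
We conclude that $T=\infty$.

(ii) Take $a=2\sigma<n$. Then $V\ge\eta\jb\xi^{-a}$, so $\eps\phi\le\bar u(1,\cdot)$ for small $\eps$.

(iii) Choose $\nu>\frac12$ with $a\nu<\sigma$, and points $x_s$ with $|x_s|=s^\nu$. For large $s$ we have $\phi\ge cs^{-a\nu}$ on the ball of center $x_s$ and radius $s^\nu/2$. The mass of $G_s(\cdot-x_s)$ outside this ball is $O(\exp(-cs^{2\nu-1}))$. Hence $(e^{s\Delta}\phi)(x_s)\ge cs^{-a\nu}$ for large $s$, which is incompatible with \eqref{univ} if $T=\infty$.
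\end{proof}

We now estimate the lifespan in the blow-up case of Remark \ref{R2}(i). Let $0\not\equiv\phi\in C^1_c(\R^n)$ with $\int\phi\ge0$. We put $k=0$ if $\int\phi>0$, $k=1$ if $\int\phi=0$ and $\int x\phi\neq0$, and $k=2$ if both integrals vanish. The solution starting from $\eps\phi$ turns out to behave like one of mass
$$
m_\eps=\begin{cases}
\eps&\mbox{if }k=0,\\
\eps^q+\eps^p&\mbox{if }k=2,\mbox{ or }k=1\mbox{ and }p>q_F,\\
\eps^q+\eps^p\log(1/\eps)&\mbox{if }k=1\mbox{ and }p=q_F,\\
\eps^q+\eps^\kappa&\mbox{if }k=1\mbox{ and }p<q_F,
\end{cases}
\qquad\kappa=\frac{2-n(p-1)}{2-(n+1)(p-1)} .
$$
The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants as $\eps\to0$.

\begin{thm}\label{T3}
Let $n\ge1$, $p,q>1$, $b>0$, and let $\phi$ be as above.
\begin{itemize}
\item[(i)] If $p<p_F$ or $q<q_F$, then $T(\eps\phi)\asymp m_\eps^{-2\sigma(p-1)/(2\sigma-n)}$.
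\item[(ii)] If $p\ge p_F$ and $q=q_F$, then $\log T(\eps\phi)\asymp m_\eps^{1-q}$.
\item[(iii)] If $p=p_F$ and $q>q_F$, then $\log T(\eps\phi)\asymp m_\eps^{1-p}$.
\end{itemize}
\end{thm}

\begin{rem}
If $\int\phi>0$ and $q<\min\bigl(q_F,\frac{2p}{p+1}\bigr)$, then assertion (i) reads
$$
T(\eps\phi)\asymp\eps^{-\frac{(p-1)(2-q)}{n+2-(n+1)q}} .
$$
The case $q=1$ is covered by Remark \ref{R2}(ii). Dropping the terms $\eps^q$ and taking $\sigma=\frac1{p-1}$ gives back the laws of \cite{LN} and \cite{T2} for $b=0$. The three regimes for $k=1$, and the idea of bounding the generated mass from below through the dipole profile, come from \cite{T2}. In the critical cases we use a differential inequality for the accumulated source, in the spirit of \cite{IS}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\eps$ be small. Write $m=m_\eps\le\eps$, $r=\min(p,q)$, $z=\eps e^{t\Delta}\phi$, and
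$$
\alpha=\frac{n(p-1)}2,\qquad\beta=\frac{(n+1)q-n}2,\qquad J(\tau)=\int_1^\tau\theta^{-\alpha-kp/2}\,d\theta .
$$
Note that
\begin{equation}\label{ab}
1-\alpha=(p-1)\Bigl(\frac1{p-1}-\frac n2\Bigr),\qquad1-\beta=(q-1)\Bigl(\gamma-\frac n2\Bigr).
\end{equation}
In case (i) we have $\sigma>\frac n2$. We then set $\tau_\eps=m^{-2/(2\sigma-n)}$, and the claim becomes $T\asymp\tau_\eps^{\sigma(p-1)}$.

\smallskip
\noindent{\it Step 1. The size of $J$ for $k\ge1$.} The function $J$ is bounded unless $k=1$ and $p\le q_F$. In particular it is bounded in cases (ii) and (iii), where $m=\eps^q+\eps^p$. In case (i), we claim that
\begin{equation}\label{J}
\eps^q+\eps^pJ(\tau_\eps)\asymp m .
\end{equation}
This is clear if $J$ is bounded, and also if $k=1$ and $p=q_F$, since then $J(\tau)=\log\tau$.

Let $k=1$ and $p<q_F$, and put $d=\frac1{p-1}-\frac{n+1}2>0$. Then $\kappa=1+\frac1{2d}$, and $J(\tau)$ is of order $\tau^{(p-1)d-1/2}$ for large $\tau$. Thus $\eps^pJ(\eps^{-1/d})\asymp\eps^\kappa$. Since $\tau_\eps\le m^{-1/(d+1/2)}\le\eps^{-1/d}$, the upper bound in \eqref{J} follows. The lower bound is trivial if $q\le\kappa$. If $q>\kappa$, then $q>\frac{p+1}2>\frac{2p}{p+1}$, so that $\sigma=\frac1{p-1}$ and $\tau_\eps\asymp\eps^{-1/d}$. This proves \eqref{J}.

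\smallskip
\noindent{\it Step 2. Lower bounds for $T$.} Put $\tau=t+1$ and
$$
H=\tau^{-n/2}e^{-|x|^2/4\tau},\qquad W=\tau^{-n/2}e^{-|x|^2/(4r\tau)}.
$$
As $r>1$ and the moments of $\phi$ of order less than $k$ vanish, Taylor expansion of the heat kernel gives
$$
|z|+\sqrt\tau|\nabla z|\le C\eps\tau^{-k/2}W,\qquad H+\sqrt\tau|\nabla H|\le CW .
$$
Also $W^p\le\tau^{-\alpha}H$ and $(\tau^{-1/2}W)^q\le\tau^{-\beta}H$. Let $L\ge1$ and define $A$ by $A(0)=0$ and
$$
A'(t)=C_1\bigl(\eps^p\tau^{-kp/2}+(Lm)^p\bigr)\tau^{-\alpha}+C_1\bigl(\eps^q\tau^{-kq/2}+(Lm)^q\bigr)\tau^{-\beta}.
$$
For a suitable $C_1$ independent of $\eps$ and $L$, the function $z+A(t)H$ is a supersolution as long as $A(t)\le Lm$.

Given $\delta\in(0,1)$, define $\tau_1=t_1+1$ by $\tau_1=\delta\tau_\eps$, $\log\tau_1=\delta m^{1-q}$ and $\log\tau_1=\delta m^{1-p}$ in cases (i), (ii) and (iii) respectively. Consider
$$
S=m^{p-1}\int_1^{\tau_1}\tau^{-\alpha}\,d\tau+m^{q-1}\int_1^{\tau_1}\tau^{-\beta}\,d\tau .
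$$
In case (i), \eqref{ab} gives $S\le C\delta^{(r-1)(\sigma-n/2)}$. In case (ii), we have $\alpha\ge1=\beta$ and $p>q$, so $S\le2\delta$. In case (iii), we have $\beta>1=\alpha$, so $S\le\delta+Cm^{q-1}$.

If $k=0$, then $\eps=m$. If $k\ge1$, we use Step 1 and the inequality $\beta+\frac q2>1$. Either way,
$$
A(t_1)\le C_2m+C_2(L^p+L^q)\,mS,
$$
with $C_2\ge1$ independent of $\eps,\delta,L$. Fix $L=2C_2$, and then $\delta$ small. For small $\eps$ we get $A(t_1)\le Lm$, hence $T>t_1$. This is the required lower bound in cases (ii) and (iii), and in case (i) when $\sigma=\frac1{p-1}$.

It remains to treat case (i) with $\sigma=\gamma$. If $k\ge1$, then $2\gamma-n<q'$ implies
$$
m\tau_\eps^{1/2}=m^{1-\frac1{2\gamma-n}}\ge m^{1/q}\ge\eps .
$$
So $\eps\tau_\eps^{-k/2}\le m$ for every $k$, and
$$
u(t_1)\le z(t_1)+LmH(t_1)\le Cm\tau_\eps^{-n/2}=C\tau_\eps^{-\sigma}.
$$
Comparison with $y'=y^p$ from time $t_1$ yields $T\ge c\tau_\eps^{\sigma(p-1)}$.

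\smallskip
\noindent{\it Step 3. A lower bound for $D$.} Let
$$
N(t)=\int_0^t\!\!\int F(\theta,x)e^{-|x|^2/4\theta}\,dx\,d\theta .
$$
For $0<\theta\le t$ we have $G_{2t-\theta}(x)\ge(8\pi t)^{-n/2}e^{-|x|^2/4\theta}$. So \eqref{duh} gives
\begin{equation}\label{DN}
(8\pi t)^{n/2}D(t)\ge\eps\int\phi\,e^{-|x|^2/8t}\,dx+N(t).
\end{equation}
If $k=0$, the first term on the right is at least $c\eps$ for large $t$. If $k\ge1$, it is at least $-C\eps/t$.

For small $\eps$, the contraction argument for local existence works on $[0,1]$ and gives $\|u(t)-z(t)\|_{C^1}\le C\eps^r$ there. As $e^{t\Delta}\phi$ is not constant in $x$, it follows that $N(1)\ge c(\eps^p+\eps^q)$. If $k=1$, we also use $u\ge z$ and the locally uniform limit
$$
\theta^{\frac{n+1}2}(e^{\theta\Delta}\phi)(\sqrt\theta\,\xi)\to-\nabla G_1(\xi)\cdot\int x\phi\,dx\qquad\mbox{as }\theta\to\infty .
$$
They give $N'(\theta)\ge c\eps^p\theta^{-\alpha-p/2}$ for $\theta$ larger than a constant. Thus, for $k\ge1$,
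\begin{equation}\label{N}
N(t)\ge c\bigl(\eps^q+\eps^p+\eps^pJ(t)\bigr),\qquad1\le t<T .
\end{equation}
Set $Y=\eps+N$ if $k=0$, and $Y=N$ if $k\ge1$. Let $t_0=C_3\eps^{1-r}$ with $C_3$ large. By \eqref{DN} and \eqref{N},
\begin{equation}\label{DY}
D(t)\ge ct^{-n/2}Y(t),\qquad Y'(t)=(4\pi t)^{n/2}E(t,t),\qquad t_0\le t<T .
\end{equation}

\smallskip
\noindent{\it Step 4. Upper bounds for $T$.} In case (i), let $t=\lambda\tau_\eps$ with $\lambda\ge1$. Since $m\le\eps$ and $(r-1)(\sigma-\frac n2)<1$, we have $t\ge t_0$ for small $\eps$. Suppose that $T>2t$. Then $Y(t)\ge cm$, by \eqref{J} and \eqref{N} if $k\ge1$, and trivially if $k=0$. So \eqref{DY} and \eqref{univ} give
$$
c\lambda^{\sigma-n/2}t^{-\sigma}\le D(t)\le Ct^{-\sigma}+CT^{-\frac1{p-1}} .
$$
Fixing $\lambda$ large, we obtain $T\le Ct^{\sigma(p-1)}$. This also holds if $T\le2t$, because $\sigma(p-1)\ge1$.

In cases (ii) and (iii), $\log t_0=O(\log(1/\eps))$ is negligible compared with the claimed bounds. We may therefore assume that $T>t_0$, and we have $Y(t_0)\ge cm$.

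In case (iii), Jensen's inequality and \eqref{DY} give $Y'\ge ct^{n/2}D^p\ge cY^p/t$. Hence $\log(T/t_0)\le Cm^{1-p}$.

In case (ii), \eqref{pde} and \eqref{hol} give $D'\ge-2|\Phi_s|\ge-Ct^{-1/2}E(t,t)^{1/q}$. Since $q=q_F$, we have $\frac{n-1}2-\frac n{2q}=-\frac1{q'}$. By \eqref{DY} and Young's inequality,
$$
\frac{D'}D\ge-Ct^{-1/q'}\Bigl(\frac{Y'}{Y^q}\Bigr)^{1/q}\ge-\frac n{4t}-C\frac{Y'}{Y^q} .
$$
Integration yields
\begin{equation}\label{slow}
D(t)\ge c\,m\,(t_0t)^{-n/4}\exp\bigl(-Cm^{1-q}\bigr),\qquad t_0\le t<T .
\end{equation}
By Theorem \ref{T1}, $T$ is finite. Put $t_*=\frac12T^{1/\alpha}\le T/2$. If $t_*\le t_0$, there is nothing to prove. Otherwise \eqref{univ} gives $D(t_*)\le Ct_*^{-n/2}$. Comparing with \eqref{slow}, we get $\log t_*\le Cm^{1-q}$, and hence $\log T\le Cm^{1-q}$.
\end{proof}

\section{The study of problem \eqref{PD}}\label{sec3}

Our last result concerns the case where the gradient term acts against the source.

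\begin{thm}\label{T4}
Let $n\ge1$, $1<p\le p_F$ and $\mu>0$.
\begin{itemize}
\item[(i)] If $\frac{2p}{p+1}<q<p$, then the solution of \eqref{PD} blows up in finite time for every $u_0\in BC^1(\R^n)$ with $u_0\ge0$, $u_0\not\equiv0$.
\item[(ii)] If $p=p_F$ and $q=\frac{2p}{p+1}$, then \eqref{PD} has positive global solutions, however small $\mu$ is.
\end{itemize}
\end{thm}

\begin{rem}
Let $p,q>1$ with $q\ne\frac{2p}{p+1}$. By Theorem \ref{T4} and the results recalled in the introduction, all positive solutions of \eqref{PD} blow up if and only if $p\le p_F$ and $\frac{2p}{p+1}<q<p$. On the curve $q=\frac{2p}{p+1}$, global solutions exist for every $\mu$ when $p\ge p_F$. When $p<p_F$, those results and the comparison principle show that blow-up for small $\mu$ is separated from existence for large $\mu$ by a threshold in $(0,\infty)$. We do not determine this threshold.
\end{rem}

We need the following blow-up criterion. The self-similar subsolution in its proof is due to Souplet and Weissler \cite{SW}, and we give the computation in the scaled form needed here.

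\begin{prop}\label{PR2}
Let $\frac{2p}{p+1}\le q<p$. There is $L=L(n,p,q,\mu)$ with the following property. If a solution of \eqref{PD} satisfies $u(t_0,\cdot)\ge\ell$ in $B_R$ for some $t_0<T$, with $0<\ell\le1$ and $R^2\ell^{p-1}\ge L$, then $T<\infty$.
\end{prop}

\begin{proof}
Set
$$
j=\frac1{p-1},\qquad\nu=\min\Bigl\{\frac12,\frac{j(p-q)}q\Bigr\},\qquad A=\frac{2j}\nu,\qquad\eta=\frac1{j(A+2)} .
$$
The function $V(y)=1+\frac A2-\frac{|y|^2}{2A}$ is positive for $|y|<R_0:=\sqrt{A(A+2)}$ and vanishes for $|y|=R_0$. With $\lambda=1-\eta t\in(0,1]$ and $y=x/\lambda^\nu$, let $U(t,x)=\lambda^{-j}V(y)$ for $|y|\le R_0$. Since $j+2\nu\le j+1$ and $(j+\nu)q\le j+1=jp$, we have, for $\kappa_1,\kappa_2\ge0$,
$$
\lambda^{j+1}\bigl(U_t-\kappa_1\Delta U+\kappa_2|\nabla U|^q-U^p\bigr)\le\eta\Bigl(jV-\frac{\nu|y|^2}A\Bigr)-V^p+C(\kappa_1+\kappa_2).
$$
For $|y|\le A$ we have $V\ge1$, and the first two terms on the right add up to at most $-\frac12$. For $A\le|y|\le R_0$ we have $0\le V\le1$, and they add up to at most $-\eta j$. So the right-hand side is negative when $\kappa_1,\kappa_2$ are small.

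Now let $h=\ell/(1+\frac A2)$ and $\rho=R/R_0$. The function $\underline u=hU(h^{p-1}(t-t_0),x/\rho)$ is a subsolution of \eqref{PD} on its domain provided that
$$
\kappa_1=h^{1-p}\rho^{-2}\qquad\mbox{and}\qquad\kappa_2=\mu h^{q-p}\rho^{-q}=\mu\kappa_1^{q/2}h^{\frac{q(p+1)}2-p}
$$
are small. This holds for large $L$, since $\kappa_1\le C/L$ and $\kappa_2\le\mu\kappa_1^{q/2}$. Moreover $\underline u\le u$ at $t=t_0$, and $\underline u$ vanishes on the lateral boundary of its domain. Hence $u\ge\underline u$ as long as both exist, and $\underline u(t,0)$ blows up in finite time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Assume that $T=\infty$. We first bound $u$ from below by a Gaussian. For $1\le t\le2$, we have $\mu|\nabla u|^q\le B|\nabla u|$ in $\R^n$ and $u\ge c_1$ in $\overline B_1$, for some $B,c_1>0$. Let $v=c_1\exp(-\lambda|x|^2/(t-1))$ with $4\lambda=1+2n+2B$. For $|x|\ge1$ and $1<t\le2$,
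$$
v_t-\Delta v+B|\nabla v|\le\frac{\lambda|x|^2}{(t-1)^2}\,(1-4\lambda+2n+2B)\,v=0 .
$$
By comparison in the exterior of $B_1$, we get $u(2,x)\ge c_1e^{-\lambda|x|^2}$ in $\R^n$. The rescaling $u\mapsto\rho^{2/(p-1)}u(\rho^2t,\rho x)$ only changes the value of $\mu$. After such a rescaling and a shift in time, we may assume that $u$ is defined for all $t\ge1$ and that
$$
u(1,\cdot)\ge c\,G_1 .
$$
With $\beta=\frac{(n+1)q-n}2$ as before, we have $|\nabla G_t|^q\le Ct^{-\beta}G_t$.

Suppose that $p<p_F$. Since also $\gamma<\frac1{p-1}$, we can choose $\omega>0$ with $\gamma\le\frac n2+\omega<\frac1{p-1}$. By \eqref{ab}, $1-\beta\le\omega(q-1)$. So, for small $\delta>0$ and $t\ge1$, the function $\underline u=\delta t^{-\omega}G_t$ satisfies
$$
\underline u_t-\Delta\underline u+\mu|\nabla\underline u|^q\le\delta t^{-\omega-1}G_t\bigl(-\omega+C\delta^{q-1}t^{1-\beta-\omega(q-1)}\bigr)\le0 .
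$$
Consequently $u(t,\cdot)\ge\ell(t):=ct^{-n/2-\omega}$ in $B_{\sqrt t}$.

Suppose next that $p=p_F$. Then $q>\frac{2p}{p+1}=q_F$, so that $\beta>1$. Moreover $G_t^p=c_0t^{-1}G_{t/p}$ for some $c_0>0$. Hence
$$
w(t,x)=c_0\int_1^tG_{t-s+s/p}(x)\,\frac{ds}s
$$
solves $w_t-\Delta w=G_t^p$ with $w(1,\cdot)=0$. As $t/p\le t-s+s/p\le t$, we have
$$
|\nabla w|\le C|\nabla G_t|\log t\ \mbox{ in }\R^n,\qquad w\ge ct^{-n/2}\log t\ \mbox{ in }B_{\sqrt t}.
$$
Fix $0<\omega<\beta-1$ and let $\underline u=\delta(1+t^{-\omega})G_t+\delta^pw$. Since $\underline u^p\ge\delta^pG_t^p$, we obtain, for small $\delta>0$ and $t\ge1$,
$$
\underline u_t-\Delta\underline u+\mu|\nabla\underline u|^q-\underline u^p\le\bigl(-\omega\delta t^{-1-\omega}+C\delta^q(1+\log t)^qt^{-\beta}\bigr)G_t\le0 .
$$
Consequently $u(t,\cdot)\ge\ell(t):=ct^{-n/2}\log t$ in $B_{\sqrt t}$.

In both cases $\ell(t)\to0$ and $t\,\ell(t)^{p-1}\to\infty$ as $t\to\infty$. Proposition \ref{PR2} with $R=\sqrt t$ and $t$ large then contradicts $T=\infty$.

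(ii) Here $q=q_F<p$. Let $g(\xi)=e^{-|\xi|^2/4}$, and take $\psi\in C_c^\infty(\R^n)$ equal to $-|\xi|^2$ near the origin. The function $h=-\operatorname{div}(g\nabla\psi)$ has compact support, and $h\ge n$ in some ball $B_\rho$. Fix $\eta>0$ so small that $\eta|h|\le\frac\mu2(\rho g/4)^q$ in $\R^n$. Set
$$
V=g\,(1+\eta\delta^{q-1}\psi),\qquad\bar u=\delta t^{-n/2}V(x/\sqrt t).
$$
Since $-\Delta V-\frac12\xi\cdot\nabla V-\frac n2V=\eta\delta^{q-1}h$ and $np=(n+1)q=n+2$, we find
$$
\bar u_t-\Delta\bar u+\mu|\nabla\bar u|^q-\bar u^p=\delta^qt^{-\frac n2-1}\bigl(\eta h+\mu|\nabla V|^q-\delta^{p-q}V^p\bigr).
$$
For small $\delta$ we have $0<V\le2g$ in $\R^n$, and $|\nabla V|\ge\rho g/4$ outside $B_\rho$. Thus $\eta h+\mu|\nabla V|^q\ge cg^q$ in $\R^n$, with $c$ independent of $\delta$, while $V^p\le2^pg^q$. So $\bar u$ is a supersolution for small $\delta$, and every $u_0$ with $0\le u_0\le\bar u(1,\cdot)$ gives a global solution.
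\end{proof}

\end{document}
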